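\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[section]

\newcommand{\Par}{\mathcal{P}}
\newcommand{\Ser}{\mathcal{S}}

\begin{document}

\title{A short proof of the $6$-cover theorem for\\ signed $K_4$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan conjectured that if every edge of a signed graph lies in a signed circuit,
then some family of signed circuits covers every edge exactly six times. Lu,
Luo, Miao and Zhang [{\em Electron. J. Combin.} 32(2) (2025): P2.5] proved this
for signed $K_4$-minor-free graphs. In this paper we give a short proof of their
theorem. At a pair of vertices, a positive edge, a negative edge and the two
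negative loops behave in the same way. This symmetry allows one property of
two-terminal signed graphs to be carried through series and parallel
connections, and it replaces the structural analysis of the original proof.
\end{abstract}

\section{Introduction}

All graphs are finite, and loops and parallel edges are allowed. In a
\emph{signed graph} each edge has a sign, $+$ or $-$, and the sign of a path or
circuit is the product of the signs of its edges. Positive circuits are called
\emph{balanced} and negative ones \emph{unbalanced}. A \emph{barbell} consists
either of two unbalanced circuits with exactly one common vertex, or of two
disjoint unbalanced circuits and a minimal path between them. The \emph{signed
circuits} are the balanced circuits and the barbells. They are the circuits of
the signed-graphic matroid \cite{Zaslavsky}.

A signed graph is \emph{coverable} if each of its edges lies in a signed circuit.
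By a theorem of Bouchet \cite{Bouchet}, these are the signed graphs that have a
nowhere-zero integer flow. A \emph{signed circuit $k$-cover} is a family of
signed circuits, with repetition allowed, that uses every edge exactly $k$ times.

For bridgeless ordinary graphs, circuit $4$-covers were found by Bermond, Jackson
and Jaeger \cite{BJJ} and circuit $6$-covers by Fan \cite{Fan}. A proof of the
existence of $2$-covers was given by OpenAI in 2026 (see \cite{Oum}). For signed
graphs no value $k\le 5$ works in general, as Fan observed, and he made the
following conjecture (see \cite{BCF,LLMZ}).

\begin{conjecture}[Fan]\label{conj}
A signed graph has a signed circuit $6$-cover whenever it is coverable.
\end{conjecture}

Bao, Chen and Fan \cite{BCF} settled the eulerian case, and Chen and Fan
\cite{CF} the case in which all bridgeless blocks are eulerian. Our subject is
the following result, in which $6$ cannot be replaced by a smaller positive
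integer \cite{LLMZ}.

\begin{theorem}[Lu, Luo, Miao and Zhang \cite{LLMZ}]\label{main}
If a coverable signed graph has no $K_4$-minor, then it has a signed circuit
$6$-cover.
\end{theorem}

The proof in \cite{LLMZ}, the only earlier one we know of, studies a smallest
counterexample. It classifies the $2$-connected pieces that are one edge away
from being balanced, bounds the number of pieces in parallel, and treats
negative loops and balanced triangles by separate arguments. Six exceptional
graphs are carried through the induction. It also uses Fan's $6$-cover theorem
for ordinary graphs.

The proof below needs none of these steps, and it rests on two ideas. First, a
positive path, a negative path and a tadpole at either terminal all combine by
the same rules, so a negative loop can be added in the same way as an edge.
Second, the induction hypothesis may disregard the shape of one of these four
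kinds of subgraph, because the next operation repairs it. What remains is a small
number of counts, all of which are written out. Apart from Menger's theorem, the
only result we quote is Theorem~\ref{dirac}.

We take from \cite{LLMZ} the idea of covering a two-terminal graph six times by
signed circuits, paths and tadpoles. In particular, the two covers in
Definition~\ref{tame}(II) are modelled on their $\Psi_{xy}(2)$- and
$\Psi_{xy}(3)$-covers. The routine reductions in Claim~\ref{basic} also appear
there. Kaiser and Rollov\'a \cite{KR} had earlier used two-terminal
decompositions for flows in signed series-parallel graphs. The symmetry we use is
the known fact that the four possible edges on two vertices, positive loops
aside, form a four-point line of the signed-graphic matroid \cite{Zaslavsky}.

Section~\ref{prelim} sets up the rules for combining subgraphs.
Section~\ref{twoterm} defines tame two-terminal signed graphs and shows how
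tameness is preserved. Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

A loop contributes $2$ to the degree of its vertex. A vertex $v$ of a connected
graph $G$ is a \emph{cut vertex} if $G-v$ is disconnected. A \emph{tadpole at
$v$} is an unbalanced circuit together with a path, possibly trivial, that starts
at $v$ and meets the circuit only in its last vertex.

\begin{theorem}[Dirac \cite{Dirac}]\label{dirac}
Every simple graph with minimum degree at least $3$ has a $K_4$-minor.
\end{theorem}

The next lemma is a special case of Bouchet's criterion \cite{Bouchet}.

\begin{lemma}\label{coverable}
A connected bridgeless signed graph $G$ with two edge-disjoint unbalanced
circuits is coverable.
\end{lemma}

\begin{proof}
Let $f$ be an edge. Then $G-f$ is connected and has an unbalanced circuit $C$.
Extend $C$ to a connected spanning subgraph of $G-f$ with no other circuit, add
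$f$, and repeatedly delete vertices of degree $1$. What is left is a theta graph,
or two circuits joined by a possibly trivial path. If it has a balanced circuit,
as every theta graph does, then that circuit is not $C$ and so contains $f$.
Otherwise it is a barbell containing $f$.
\end{proof}

A \emph{two-terminal signed graph} $H(x,y)$ is a signed graph $H$ with two
distinct vertices $x,y$ chosen as \emph{terminals}. If $H_1(x,y)$ and $H_2(x,y)$
share only $x$ and $y$, their union is the \emph{parallel connection}
$\Par(H_1,H_2)$. If $H_1(x,w)$ and $H_2(w,y)$ share only $w$, their union is the
\emph{series connection} $\Ser(H_1,H_2)$. Both have terminals $x$ and $y$.

The \emph{labels} of $H(x,y)$ are the four symbols $+,-,x,y$. The
\emph{elementary edges} $e_+,e_-,e_x,e_y$ are a positive $xy$-edge, a negative
$xy$-edge, a negative loop at $x$ and a negative loop at $y$. We write $H+e_p$
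for $H$ with a new copy of $e_p$ added.

\begin{definition}
Let $p$ be a label of $H(x,y)$. A subgraph $J$ of $H$ is a \emph{$p$-part} if
$J+e_p$ is a signed circuit. A $+$-part or $-$-part is \emph{thin} if it is an
$xy$-path. An $x$-part is \emph{thin} if it avoids $y$, and a $y$-part is
\emph{thin} if it avoids $x$.
\end{definition}

Thus the $x$-parts are the tadpoles at $x$, and $e_p$ is a thin $p$-part. One
subgraph can be a part for two labels, so a part always comes with a specified
label.

Any three of the four elementary edges form a barbell. Moreover, a signed circuit
remains one when an edge $e_p$ is replaced by a thin $p$-part that meets the rest
of the signed circuit only in the ends of $e_p$. These two facts give the
following rules, which are symmetric in all four labels.

\begin{observation}\label{par}
In $\Par(H_1,H_2)$, let $J_1$ be a $p$-part of $H_1$ and $J_2$ a $q$-part of
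$H_2$.
\begin{itemize}
\item[\rm(1)] If $p=q$ and $J_1$ or $J_2$ is thin, then $J_1\cup J_2$ is a signed
circuit.
\item[\rm(2)] If $p\ne q$ and both are thin, then $J_1\cup J_2$ is an $r$-part
for each label $r\notin\{p,q\}$.
\end{itemize}
\end{observation}

The rules for series connections are equally direct. They also hold with the two
sides exchanged.

\begin{observation}\label{ser}
Let $H=\Ser(H_1(x,w),H_2(w,y))$.
\begin{itemize}
\item[\rm(1)] Every $x$-part of $H_1$ is a thin $x$-part of $H$.
\item[\rm(2)] A $w$-part of $H_1$ and a $w$-part of $H_2$ together form a signed
circuit.
\item[\rm(3)] Let $P$ be a $wy$-path in $H_2$ of sign $\varepsilon$, and let $J$
be a part of $H_1$ whose label is a sign $\delta$ (resp., is $w$). Then $J\cup P$
is a part of $H$ with label $\delta\varepsilon$ (resp., $y$), and it is thin if
$J$ is.
\item[\rm(4)] The union of an $x$-part and a $y$-part of $H$ with no common
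vertex is both a $+$-part and a $-$-part.
\end{itemize}
\end{observation}

To \emph{close} two parts is to replace them by the signed circuit of
Observation~\ref{par}(1) or \ref{ser}(2). To \emph{join} two parts is to replace
them by the part of Observation~\ref{par}(2), \ref{ser}(3) or \ref{ser}(4).

\begin{definition}
A \emph{cover} of $H(x,y)$ is a family of signed circuits and parts of $H$ that
uses every edge exactly six times. Given an order of the labels, the
\emph{profile} of a cover lists how many parts it has with each label, where
\begin{itemize}
\item[$\rhd$] $k$ stands for $k$ parts, all thin;
\item[$\rhd$] $2^*$ stands for two parts, at least one of them thin;
\item[$\rhd$] $\bar k$ stands for $k$ parts, thin or not.
\end{itemize}
We say that $H$ \emph{has} a profile if some cover of $H$ fits it.
\end{definition}

When covers are combined, their signed circuits are retained without mention.

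\section{Covers of two-terminal signed graphs}\label{twoterm}

\begin{definition}\label{tame}
Let $z$ be a label of $H(x,y)$, and write profiles in the order $(z,p,q,r)$. We
call $H$ \emph{$z$-tame} if it is of one of the following two types.
\begin{itemize}
\item[\rm(I)] For every ordering $p,q,r$ of the other three labels,
 \begin{itemize}
 \item[\rm(I1)] $H$ has $(\bar2,2^*,2^*,2)$, and
 \item[\rm(I2)] $H$ has $(\bar2,2^*,2,2)$, or has both $(\bar3,3,1,2)$ and
 $(\bar3,3,2,1)$.
 \end{itemize}
\item[\rm(II)] For some ordering $p,q,r$, the graph $H$ has $(\bar2,\bar2,2,2)$
and $(3,0,3,3)$. We then call $p$ the \emph{special label}.
\end{itemize}
We call $H$ \emph{tame} if, for some label $z$, it satisfies {\rm(I)} or
{\rm(II)} with the bar removed from the first entry of every profile.
\end{definition}

Type (I) will usually be verified as follows. The observation holds because any
two of $p,q,r$ include $q$ or $r$.

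\begin{observation}\label{test}
Suppose that, in one order $(z,p,q,r)$, the graph $H$ has $(\bar2,2,2^*,2)$ and
$(\bar2,2,2,2^*)$ and satisfies {\rm(I2)}. Then $H$ is $z$-tame of type {\rm(I)}.
If the $z$-parts in these covers are thin, then $H$ is tame.
\end{observation}

\begin{lemma}\label{all}
A tame graph is $z$-tame for every label $z$.
\end{lemma}

\begin{proof}
Let $H$ be tame with respect to the label $c$. We may assume $z\ne c$. Use the
order $(z,c,q,r)$. If $H$ is of type (I), then by (I1) it has $(2^*,2,2^*,2)$ and
$(2^*,2,2,2^*)$. By (I2) it has $(2^*,2,2,2)$, or both $(3,3,1,2)$ and
$(3,3,2,1)$. So Observation~\ref{test} applies. If $H$ is of type (II) with
special label $z$, it has $(\bar2,2,2,2)$ and is $z$-tame of type (I). If the
special label is not $z$, the same two covers show that $H$ is $z$-tame of type
(II).
\end{proof}

The next lemma handles parallel edges and negative loops together.

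\begin{lemma}\label{add}
If $H$ is $p$-tame, then $H+e_p$ is $z$-tame for every label $z\neq p$.
\end{lemma}

\begin{proof}
Start with a cover of $H$. Each of the six copies of $e_p$ can be used in one of
three ways. It can close a $p$-part. It can be kept as a thin $p$-part. Or it can
be joined to a thin $q$-part to give an $r$-part, where $p,q,r$ are distinct; we
denote this by $q\to r$. In the order $(p,q,r,s)$ we obtain the following table,
which also holds with $r$ and $s$ exchanged.
\[
\begin{array}{c|c|c|c|l|c}
 &\text{profile of }H&\text{close}&\text{keep}&\text{join}&\text{profile of }H+e_p\\ \hline
1&(\bar2,2^*,2,2)  &2&2&q\to r,\ r\to q          &(2,\bar2,2^*,2)\\
2&(\bar2,\bar2,2,2)&2&3&r\to q                   &(3,\bar3,1,2)\\
3&(\bar3,3,1,2)    &3&2&q\to r                   &(2,2,2^*,2)\\
4&(\bar3,3,1,2)    &3&3&                         &(3,3,1,2)\\
5&(3,0,3,3)        &2&1&r\to q,\ r\to q,\ s\to r &(2,\bar2,2^*,2)\\
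6&(3,0,3,3)        &3&3&                         &(3,0,3,3)
\end{array}
\]
If $H$ is of type (I), take $q=z$. By (I2), rows 1 and 2 or rows 3 and 4 apply.
If $H$ is of type (II) with special label $z$, take $q=z$ and use rows 2 and 5.
In each case $H+e_p$ has
\[
(2,\bar2,2^*,2),\quad (2,\bar2,2,2^*),\quad (3,\bar3,1,2),\quad (3,\bar3,2,1),
\]
so it is $z$-tame by Observation~\ref{test}. Finally, if $H$ is of type (II) with
special label $q\neq z$, take $r=z$. Rows 5 and 6 show that $H+e_p$ is $z$-tame
of type (II).
\end{proof}

\begin{lemma}\label{three}
The graph formed by the three elementary edges other than $e_z$ is $z$-tame.
\end{lemma}

\begin{proof}
Take any order $(z,p,q,r)$, and take the signed circuit $e_pe_qe_r$ twice. Each
edge must be used four more times. The thin parts $e_p,e_p,e_p,e_q,e_r,e_r$ and
the $z$-parts $e_pe_q,e_qe_r,e_qe_r$ give $(\bar3,3,1,2)$. The thin parts
$e_p,e_q,e_r,e_r$, the $p$-part $e_qe_r$, the $q$-part $e_pe_r$ and two $z$-parts
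$e_pe_q$ give $(\bar2,2^*,2^*,2)$. As the order was arbitrary, (I) holds.
\end{proof}

\begin{lemma}\label{parallel}
If $H_1$ and $H_2$ are tame, then so is $H=\Par(H_1,H_2)$, unless both are of
type {\rm(II)} with the same special label.
\end{lemma}

\begin{proof}
Let $H_i$ be tame with respect to $c_i$. If $H_i$ is of type (I), then by (I1)
every pair of labels that avoids $c_i$ gives a profile with $2^*$ on that pair
and $2$ elsewhere.

\medskip\noindent
Case 1. Both graphs are of type (I).

Let $q\ne c_1$. For $H_1$ choose a pair $\{q,r\}$ that avoids $c_1$, and for
$H_2$ a pair that avoids $r$ and $c_2$. For each label, close one part of $H_1$
with one part of $H_2$, using up a non-thin part if there is one. A non-thin part
can survive only at a label that lies in both pairs. Hence $H$ has the profile
with $2^*$ at $q$ and $2$ elsewhere. This holds for three labels $q$, so $H$ is
tame.

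\medskip\noindent
Case 2. One graph, say $H_1$, is of type (II).

Let $p$ be its special label, so that $H_1$ has $(0,3,3,3)$ in any order
$(p,q,r,s)$. Suppose that $H_2$ has $(2,\bar2,2^*,2^*)$. Join a thin $r$-part of
$H_2$ and an $s$-part of $H_1$ to form a $q$-part. Then close the following parts
of $H_2$ with parts of $H_1$: both $q$-parts, the other $r$-part, and one
$s$-part (the non-thin one, if there is one). This shows that $H$ has
$(2,2^*,2,2)$.

If $H_2$ is of type (I), a pair that avoids $p$ and $c_2$ makes this argument
available for all three labels $q\ne p$, so $H$ is tame.

Otherwise $H_2$ is of type (II) with a special label $q\ne p$. It has
$(2,\bar2,2,2)$, so $H$ has $(2,2^*,2,2)$. Starting from the same two covers, we
may instead close two pairs of $q$-parts, one pair of $r$-parts and one pair of
$s$-parts. This gives $(2,1,3,3)$. By symmetry $H$ also has $(2^*,2,2,2)$ and
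$(1,2,3,3)$. So $H$ is tame by Observation~\ref{test} with $z=r$.
\end{proof}

We now turn to series connections.

\begin{lemma}\label{pendant}
Suppose that $H_1(x,w)$ is $x$-tame, or consists of two different elementary
edges other than $e_x$. If $H_2$ is a single edge $wy$, then $\Ser(H_1,H_2)$ is
tame.
\end{lemma}

\begin{proof}
If $H_1$ consists of $e_q$ and $e_r$, take $k$ copies of each as thin parts, and
take $e_qe_r$ as a part $6-k$ times. With $k=2$ and $k=3$ we get
$(\bar2,\bar2,2,2)$ and $(\bar3,0,3,3)$ in the order $(x,p,q,r)$.

Each of these two covers, and each cover in the definition of $x$-tameness, has
exactly six parts with label other than $x$. Join all six to the edge $wy$. By
Observation~\ref{ser}, thin parts stay thin and all $x$-parts become thin. The
label $w$ becomes $y$, and the two signs are exchanged if $wy$ is negative. So
the result is tame with respect to $x$.
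\end{proof}

A \emph{digon} is a two-terminal signed graph consisting of $e_+$ and $e_-$.

\begin{lemma}\label{series}
Suppose that $H_1(x,w)$ is a digon or is $x$-tame, and that $H_2(w,y)$ is a digon
or is both $y$-tame and $w$-tame. Then $H=\Ser(H_1,H_2)$ is tame.
\end{lemma}

\begin{proof}
Use the orders $(x,w,+,-)$ for $H_1$, $(y,w,+,-)$ for $H_2$ and $(x,y,+,-)$ for
$H$. Call $H_i$ \emph{plain} if it has $(\bar2,\bar2,2,2)$. A digon is plain, by
the first cover in the proof of Lemma~\ref{pendant}. If $H_i$ is not plain, then
$x$-tameness or $y$-tameness gives, according to the type, one of the following.
\begin{itemize}
\item[(a)] $H_i$ has $(\bar3,3,1,2)$, $(\bar3,3,2,1)$ and $(\bar2,2^*,2^*,2)$.
\item[(b)] $H_i$ has $(3,3,3,0)$ or $(3,3,0,3)$.
\end{itemize}
Recall that all $x$-parts of $H_1$ and all $y$-parts of $H_2$ are thin in $H$.

\medskip\noindent
Case 1. Both sides are plain.

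Close the $w$-parts in two pairs, and join the paths in four pairs, one for each
combination of signs. Then $H$ has $(2,2,2,2)$ and is tame.

\medskip\noindent
Case 2. Both sides satisfy (b).

Close the $w$-parts in three pairs and join the paths in three pairs. The new
paths have a common sign, say $+$, so $H$ has $(3,3,3,0)$.

Alternatively, close only two pairs and join only two pairs. On each side, join
the remaining path to the remaining $w$-part of the other side. This yields two
positive paths, four thin $x$-parts and four thin $y$-parts. The $x$-parts of
$H_1$ and the $y$-parts of $H_2$ avoid $w$, so we can join two pairs of them to
form two $-$-parts. Hence $H$ has $(2,2,2,\bar2)$, and is tame of type (II).

\medskip\noindent
Case 3. Neither Case 1 nor Case 2 applies.

On each side that is not plain, take a cover with three paths from (a) or (b). If
neither side is plain, close the $w$-parts in three pairs. If one side is plain,
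close two pairs, and join the remaining $w$-part, which is thin, to one path of
the plain side. In both situations we have three thin $x$-parts, three thin
$y$-parts, and three paths on each side. Join these paths in pairs.

At least one side is plain or satisfies (a). On that side we can arrange for the
three paths to have signs $+,+,-$ or signs $-,-,+$, as we wish. Pair the paths so
that the three new paths do not all have the same sign. Making the other choice
then reverses all three signs. Hence $H$ has $(3,3,1,2)$ and $(3,3,2,1)$.

By Observation~\ref{test}, it remains to obtain $(2,2,2^*,2)$ and $(2,2,2,2^*)$.
They follow from Observation~\ref{ser}(4) if each of the two covers just built
contains an $x$-part and a $y$-part with no common vertex.
\begin{itemize}
\item[$\rhd$] If one side satisfies (b), this is so, because the $x$-parts or
$y$-parts of that side avoid $w$.
\item[$\rhd$] Suppose that both sides satisfy (a). Since $H_2$ is $w$-tame and
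not plain, it has a cover with three paths, three $w$-parts, and three $y$-parts
that avoid $w$. Use this cover of $H_2$ in the construction above. All $w$-parts
are closed there, so they need not be thin, and the choice of signs can be made
in $H_1$. We again get disjoint parts.
\item[$\rhd$] Otherwise one side satisfies (a) and the other is plain. Here we
combine $(\bar2,2^*,2^*,2)$ with the plain cover directly, as in Case 1. At most
one part of the result is not thin. It receives either sign, according to the
path to which it is joined.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Suppose the theorem is false, and let $G$ be a counterexample with the fewest
edges and with no isolated vertex. Then $G$ is not a signed circuit, and it is
not the edge-disjoint union of two smaller coverable graphs. In particular $G$ is
connected and has no positive loop. Being coverable, it has no vertex of
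degree~$1$.

\subsection{Properties of the smallest counterexample}

\begin{claim}\label{basic}
\begin{itemize}
\item[\rm(1)] No two edges of $G$ have the same ends and the same sign.
\item[\rm(2)] $G$ has no cut vertex.
\item[\rm(3)] $G$ has at least three vertices, no bridge, and minimum degree at
least $3$.
\end{itemize}
\end{claim}

\begin{proof}
(1) Two such edges $e,e'$ form a signed circuit $C$. Any other signed circuit
contains at most one of them, and there either edge can replace the other. If $e$
lies in no other signed circuit, then $G-e-e'$ and $C$ are both coverable, a
contradiction. So $G-e'$ is coverable and has a signed circuit $6$-cover. Replace
$e$ by $e'$ in three of its members and add three copies of $C$. This is a signed
circuit $6$-cover of $G$, a contradiction.

(2) A cut vertex $v$ splits $G$ into subgraphs $G_1$ and $G_2$ that share only
$v$ and have at least two edges each. They are not both coverable, so some signed
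circuit has edges in both. Every such signed circuit consists of a tadpole at $v$
in $G_1$ and a tadpole at $v$ in $G_2$. Hence adding a negative loop at $v$ makes
each $G_i$ coverable, and the resulting graphs are smaller than $G$. Take signed
circuit $6$-covers of both and delete the new loops. This leaves six tadpoles at
$v$ on each side, which pair up into barbells. We obtain a signed circuit
$6$-cover of $G$, a contradiction.

(3) If $G$ has at most two vertices, then by (1) it consists of three or four
different elementary edges. Three form a signed circuit, and four are covered six
times by taking each triple twice. So $G$ has at least three vertices, and by (2)
it has no bridge. At a vertex of degree $2$ we could replace the two edges by a
single edge whose sign is the product of theirs, and obtain a smaller
counterexample.
\end{proof}

By Theorem~\ref{dirac}, $G$ has a loop or two parallel edges. In the first case
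let $R$ consist of this loop and a non-loop edge at the same vertex. In the
second case let $R$ consist of the two parallel edges. Either way, $R$ consists
of two different elementary edges on two vertices, and it contains an unbalanced
circuit and an edge between these vertices.

Call a subgraph $H(x,y)$ of $G$ a \emph{piece} if $G=\Par(H,H')$ for a subgraph
$H'$ that contains $R$ and an $xy$-path. A \emph{branch} of $H$ consists of a
component of $H-\{x,y\}$, the terminals, and the edges from that component to the
terminals. By Claim~\ref{basic}, each branch contains an $xy$-path and has at
least three edges. The piece $H$ is the parallel connection of its branches and
some different elementary edges, and any union of these is again a piece.

\begin{claim}\label{twoII}
No piece is the parallel connection of two tame graphs of type {\rm(II)} with the
same special label.
\end{claim}

\begin{proof}
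Suppose that $H=\Par(H_1,H_2)$ is such a piece. Both $H_1$ and $H_2$ have
$(0,3,3,3)$ in an order $(p,q,r,s)$, and we may assume that $r$ is a sign. Let
$G'$ be obtained from $G$ by replacing $H$ with the two edges $e_r$ and $e_s$.
Each $H_i$ has at least two edges, so $G'$ is smaller than $G$. Since both $H$
and the rest of $G$ contain $xy$-paths, $G'$ is $K_4$-minor-free, connected and
bridgeless. Each of $R$ and $\{e_r,e_s\}$ contains an unbalanced circuit. By
Lemma~\ref{coverable} and minimality, $G'$ has a signed circuit $6$-cover.

The covers of $H_1$ and $H_2$ supply six thin $r$-parts and six thin $s$-parts.
Match the $r$-parts of $H_1$ with the $s$-parts of $H_2$, and the $r$-parts of
$H_2$ with the $s$-parts of $H_1$. Substitute these twelve parts for the twelve
occurrences of $e_r$ and $e_s$, using a matched pair whenever a signed circuit
contains both edges. Finally close the $q$-parts in three pairs. This gives a
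signed circuit $6$-cover of $G$, a contradiction.
\end{proof}

\begin{claim}\label{pieces}
\begin{itemize}
\item[\rm(1)] Every branch of a piece is tame.
\item[\rm(2)] A piece with at least three edges is $z$-tame for every label $z$
such that it does not contain $e_z$.
\end{itemize}
\end{claim}

\begin{proof}
We use induction on the number of edges, proving (1) before (2) at each step.

(1) Let $H(x,y)$ be a branch. Suppose it has two internally disjoint $xy$-paths.
Their interiors are nonempty and are linked by a path in the connected graph
$H-\{x,y\}$. Together with an $xy$-path outside $H$, this gives a $K_4$-minor. So
by Menger's theorem some vertex $w$ separates $x$ from $y$ in $H$. As $w$ is not
a cut vertex of $G$, we have $H=\Ser(H_1,H_2)$ for pieces $H_1(x,w)$ and
$H_2(w,y)$. There is no loop at $x$ or $y$ in $H$, and a loop at $w$ may be given
to either side.

Suppose first that one side, apart from that loop, is a single edge. By symmetry
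let it be $H_2$, and give the loop to $H_1$. Then $H_1$ has at least two edges.
If it has exactly two, they are elementary, and otherwise $H_1$ is $x$-tame by
induction. So $H$ is tame by Lemma~\ref{pendant}.

Now suppose that each side has at least two edges apart from the loop, and again
give the loop to $H_1$. A side with exactly two edges is a digon. By induction,
$H_1$ is otherwise $x$-tame, and $H_2$ is otherwise both $y$-tame and $w$-tame.
So $H$ is tame by Lemma~\ref{series}.

(2) If the piece has no branch, Lemma~\ref{three} applies. Otherwise its branches
are tame by (1). Adding them one at a time, we see from Lemma~\ref{parallel} and
Claim~\ref{twoII} that their union is tame. By Lemma~\ref{all}, this union is
$p$-tame for every label $p$. Now add the elementary edges of the piece one at a
time. By Lemma~\ref{add}, after $e_p$ is added the graph is $q$-tame for every
$q\neq p$. This includes the label of the next edge to be added, and it includes
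$z$.
\end{proof}

\subsection{The final step}

Let $e_p$ and $e_q$ be the edges of $R$, and let $H=G-\{e_p,e_q\}$, with the two
vertices of $R$ as terminals. By Claim~\ref{basic}, $H$ is a piece that has a
branch and does not contain $e_p$. So $H$ is $p$-tame by Claim~\ref{pieces}.

Use the order $(p,q,r,s)$. If $H$ is of type (I), it has $(\bar2,2^*,2,2)$ or
$(\bar3,3,1,2)$. If it is of type (II), it has $(\bar2,\bar2,2,2)$, $(3,3,0,3)$
or $(3,3,3,0)$. In every case, for some $k\in\{2,3\}$, there is a cover of $H$
with $k$ $p$-parts, $k$ $q$-parts, and $6-k$ further parts, the last of these all
being thin.

Add $e_p$ to each $p$-part, $e_q$ to each $q$-part, and both edges to each of the
other $6-k$ parts. By Observation~\ref{par}, every part becomes a signed circuit,
and each of $e_p$ and $e_q$ is used exactly six times. Thus $G$ has a signed
circuit $6$-cover. This contradiction proves Theorem~\ref{main}.\qed

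\end{document}
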